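\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{quest}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\calD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\out}{out}

\title[Edge lengths in invariant embeddings of the UIPT]{Edge lengths in invariant embeddings of the uniform infinite planar triangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benjamini and Tim\'ar showed that the Uniform Infinite Planar Triangulation (UIPT) has an isometry-invariant embedding in the Euclidean plane, and asked how small its edges or tiles can be made. We determine the optimal tail up to logarithmic factors. There is an invariant embedding in which a typical edge is longer than $t$ with probability at most $t^{-2}(\log t)^C$, while in every invariant embedding the diameter of a typical edge has infinite second moment. The critical moment for tilings is also $2$. Both bounds come from general criteria for amenable unimodular triangulations, which compare the growth of the uniformized surface with Euclidean growth. We verify the criteria for the UIPT by peeling along Brownian motion.
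\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Balls of radius $r$ in the UIPT have volume of order $r^4$, so as a metric space it is very far from the Euclidean plane. Nevertheless, Benjamini and Tim\'ar \cite{BT} proved that it can be drawn in the plane, without crossings or accumulation points, so that the law of the drawing is invariant under isometries. Their construction says nothing about the size of the edges. They named control of the edge lengths of the UIPT as a motivation for the subject, and asked how fast the tail of the diameter of a tile can decay \cite[Question 4.6]{BT}. They also pointed to the finite energy condition of Gwynne, Miller and Sheffield \cite{GMS} as a possible target. We answer this question for the UIPT. Definitions are in the next subsection.

\begin{theorem}\label{main}
Consider either the simple or the loopless UIPT.
\begin{itemize}
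\item It has an invariant embedding in $\R^2$, with broken lines as edges, in which a typical edge $e$ satisfies
\[
\P\bigl(\mathrm{length}(e)>t\bigr)\le \frac{(\log t)^C}{t^2}\qquad\text{for all }t\ge3 .
\]
\item In every invariant embedding of it in $\R^2$, a typical edge satisfies $\E[\diam(e)^2]=\infty$.
\end{itemize}
In particular, the edge length can have a finite $p$-th moment if and only if $p<2$.
\end{theorem}

\begin{corollary}\label{tiling}
The simple UIPT is represented by an invariant tiling whose typical tile $\tau$ satisfies $\P(\diam\tau>t)\le t^{-2}(\log t)^C$ for $t\ge 3$. In every invariant tiling that represents it, $\E[\deg(\tau)\diam(\tau)^2]=\infty$, and $\E[\diam(\tau)^p]=\infty$ for all $p>2$.
\end{corollary}

For a stationary tiling with unit conductances, the energy condition of \cite{GMS} includes the finiteness of $\E[\deg(\tau)\diam(\tau)^2]$. So no invariant tiling representing the UIPT meets that condition, although every lower moment can be made finite.

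The two halves of Theorem \ref{main} follow from two general statements. Glue a triangulation from equilateral triangles and map the resulting surface conformally onto $\C$, with the center of the root face sent to $0$ and with unit derivative there. Let $R_n$ be the radius of the smallest closed disc around $0$ that contains $n$ face centers. For the triangular lattice, $R_n$ is of order $\sqrt n$. Roughly speaking, if $R_n$ is much larger than $\sqrt n$, then moments below $2$ can be achieved and the second moment cannot.

\begin{theorem}\label{upper}
Let $T$ be a parabolic unimodular triangulation. Suppose that for some constant $\beta\ge1$, almost surely $\log R_n\le(\log n)^\beta$ for all large $n$. Then $T$ has an invariant embedding, respecting the faces, in which the perimeter of the root face is at most
\[
D^C\,\sup_{n\ge2}\frac{\sqrt n\,(\log 2n)^C}{R_n}.
\]
Here $D$ is the largest degree of a vertex of the root face, and $C$ depends only on $\beta$.
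\end{theorem}

\begin{theorem}\label{lower}
Let $T$ be a parabolic unimodular triangulation. If $T$ has an invariant embedding, respecting the faces, with $\E[\diam(e)^2]<\infty$, then the sequence $R_n/\sqrt n$ is tight.
\end{theorem}

The input about the UIPT is the following.

\begin{theorem}\label{growth}
For the loopless UIPT and all $n\ge2$,
\begin{itemize}
\item[(a)] $\E\log^+R_n\le C\log^2n$;
\item[(b)] $\E[n/R_n^2]\le C\log^2 n$;
\item[(c)] $\P(R_n\le\sqrt n\,e^{A})\le Ce^{-cA}$, where $A=(\log n)^{1/20}$.
\end{itemize}
\end{theorem}

For Theorem \ref{upper} we cut the conformal picture along thin corridors of a random dyadic grid, and give every dyadic square a rectangle whose area is about its number of faces. All the stretching happens in the corridors. It costs little, because a typical face is conformally much smaller than it would be in a lattice. Theorem \ref{lower} turns the same unevenness into an obstruction, through the isoperimetric inequality and the maximal function.

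\subsection{Definitions}

A \emph{triangulation} is an infinite one-ended planar map with finite degrees and no loops, all of whose faces are triangles. It is \emph{simple} if it has no parallel edges. We root it at a face $o$. A random triangulation is \emph{unimodular} if it obeys the Mass Transport Principle (MTP)
\[
\E\sum_fF(T,o,f)=\E\sum_fF(T,f,o)
\]
for all measurable $F\ge0$, the sums being over faces. The same definition applies to decorated triangulations \cite{AL}. A vertex-rooted unimodular triangulation of finite expected degree is brought to this form by biasing by the degree of the root and choosing a uniform incident face, and this step can be reversed. The \emph{loopless} and the \emph{simple UIPT} are the local limits of uniform triangulations of the sphere of the respective kinds (types II and III in \cite{AS}). Both are unimodular.

As in \cite{BT}, an \emph{invariant embedding} of a unimodular graph is a random drawing in $\R^2$ without crossings, with isometry-invariant law and with positive finite intensity of vertices, whose Palm version is a copy of the given rooted graph. We always require that every bounded set meets finitely many edges. The word \emph{typical} refers to the Palm version with respect to vertices, edges or faces. This version is a unimodular decoration of the graph \cite[Example 9.5]{AL}. An \emph{invariant tiling} is a locally finite tiling by polygons with isometry-invariant law. It \emph{represents} a graph if the Palm version of its adjacency graph is a copy of that graph.

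An embedding of a triangulation $T$ \emph{respects the faces} if every face of $T$ is drawn as a bounded face. This is automatic when $T$ is simple. Indeed, the boundary of a face is then an induced non-separating cycle, so the rest of the graph lies on one side of it, and this side is unbounded by local finiteness.

Gluing equilateral triangles of side $1$ according to $T$ gives a Riemann surface. We call $T$ \emph{parabolic} if there is a conformal map $\psi$ from this surface onto $\C$. The UIPT is parabolic \cite{GR}, and so is every amenable unimodular triangulation \cite{AHNR}. Let $z_f$ be the image of the center of the face $f$, and call these points \emph{centers}. We normalize $\psi$ so that $z_o=0$ and $|\psi'|=1$ at the center of $o$. We use the following notation.
\begin{itemize}
\item $\mu(X)$ is the number of centers in $X\subset\C$.
\item $B(z,r)$ and $\bar B(z,r)$ are open and closed discs, and $z$ is omitted when it is $0$.
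\item $R_n(z)=\min\{r:\mu(\bar B(z,r))\ge n\}$, so that $R_n=R_n(0)$.
\item $s_f=R_2(z_f)$ is the distance from $z_f$ to the nearest other center.
\item $D_f\ge2$ is the largest degree of a vertex of $f$.
\end{itemize}
The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Connections to past research}

The existence of invariant embeddings was settled for one-ended graphs in the Euclidean plane in \cite{BT}, and in general by Tim\'ar and T\'oth \cite{TT}. Khezeli \cite{Kh} found amenable triangulations with no invariant circle packing. We know of no earlier bound on the tail of the edge length in an invariant embedding of the UIPT.

Conformal embeddings of random maps are now known to converge to Liouville quantum gravity in several cases. These include tree-weighted maps \cite{HY}, FK maps \cite{OA}, and circle packings of uniform simple triangulations \cite{HWWM}. Such embeddings are defined only up to a dilation and are not invariant in our sense. We need tail bounds rather than limit laws, and we do not use these results. Part (a) of Theorem \ref{growth} is related to the polylogarithmic resistance bounds of Gwynne and Miller \cite{GM}, but here it is essential to have a bound in expectation. Part (c) is a weak form of the multifractality predicted by Liouville quantum gravity.

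Several tools are borrowed. Peeling along a random walk is due to Benjamini and Curien \cite{BC}. Curien \cite{Cu} introduced peeling along conformally invariant curves on the equilateral surface, and obtained a singularity result for the limiting measure under an unproved hypothesis. The random dyadic grid is taken from \cite{GMS}. Our nested rectangles resemble the partitions with slack of de Berg, Onak and Sidiropoulos \cite{BOS}. The proof of Theorem \ref{lower} is a discrete version of M\"uller's theorem \cite{Mu} that nonnegative Jacobians of $W^{1,2}$ maps lie in $L\log L$, and like that theorem it uses Stein's reverse maximal inequality \cite{St}. The end of the proof of Theorem \ref{growth}(c) is a porosity argument in the spirit of \cite{KR}.

\section{Uniformized triangulations and dyadic squares}

\begin{lemma}\label{koebe}
The following hold in every parabolic triangulation.
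\begin{itemize}
\item[(i)] $c\le R_2\le C$. If $f$ and $f'$ share an edge, then $|z_f-z_{f'}|\le Cs_f$ and $s_{f'}\le Cs_f$. Consequently $R_n\le C^n$.
\item[(ii)] For $z\in\psi(f)$, the diameter and the perimeter of $\psi(f)$ are at most $D_f^CR_2(z)$. Hence if $\psi(f)$ meets $\bar B(\rho)$, it lies in $B(D_f^C(\rho+1))$.
\item[(iii)] If $\psi(f)$ meets both $\bar B(\rho)$ and $\C\setminus B(2\rho)$, then $B(2\rho)$ contains a disc of radius $c\rho/\log D_f$ with no center in it.
\end{itemize}
\end{lemma}

\begin{proof}
The bounds on $R_2$ follow from Koebe's distortion theorem, applied in the rhombus formed by $o$ and a neighboring face.

Call the integral of $|dz|/R_2(z)$ along a path its \emph{weight}. The function $R_2(\cdot)$ is $1$-Lipschitz. So along a path of weight $\lambda$ it changes by a factor at most $e^\lambda$, and the path has length at most $\lambda e^\lambda$ times the value of $R_2(\cdot)$ at any of its points.

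Let $\Omega$ be a simply connected domain in the surface that contains at most one face center. Then $R_2(z)\ge\dist(z,\partial\psi(\Omega))$ on $\psi(\Omega)$. By Koebe's one-quarter theorem, the weight of a path in $\psi(\Omega)$ is at most twice its hyperbolic length there. We use two kinds of $\Omega$.

First, a point at distance at least $1/4$ from all vertices is the center of a flat disc of radius $1/10$. So on this part of the surface, weight is at most $C$ times flat length. This gives (i).

Second, the cone of radius $1/2$ around a vertex of degree $D$ contains no face center. It is mapped onto the unit disc by $\zeta\mapsto(2\zeta)^{6/D}$. A radial segment of length $1/4$ from the apex goes to a radial segment of length $2^{-6/D}$, whose hyperbolic length is at most $C\log D$.

It follows that each side of $\psi(f)$ has weight at most $C\log D_f$, and that any two points of $\psi(f)$ are joined by a path of weight at most $C\log D_f$. This gives (ii). In the setting of (iii), such a path crosses the annulus $5\rho/4<|z|<7\rho/4$, so some point $z$ of the annulus has $R_2(z)\ge c\rho/\log D_f$. The disc of radius $\min(R_2(z),\rho/4)$ around $z$ contains at most one center, so it contains a disc of half that radius with none.
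\end{proof}

Independently of everything else, choose a uniform direction in $\C$, to be called horizontal, and a uniform $U\in[0,1]$. For each integer $j$, tile the plane by axis-parallel squares of side $2^{j+U}$. Do this so that each square is the union of four \emph{children} from the previous tiling, and so that $0$ is uniformly placed within its square at each level. Let $\calD$ be the family of all these squares. Its law is invariant under the maps $z\mapsto az+b$, so $\psi^{-1}(\calD)$ is a unimodular decoration of $T$. Almost surely no center lies on the boundary of a square.

From now on $Q$ denotes a member of $\calD$. We write $|Q|$ for its side, $\lambda Q$ for the concentric square of side $\lambda|Q|$, and $Q=Q^0\subset Q^1\subset\cdots$ for its ancestors. If $\mu(Q)\ge2$ and $z_f\in Q$, then $s_f\le\sqrt2|Q|$.

Let $X(Q,f)\ge0$ be a quantity that depends neither on the root nor on the normalization of $\psi$. Sending mass $\sum_{Q\ni z_f,z_{f'}}X(Q,f)/\mu(Q)$ from $f$ to $f'$ gives
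\begin{equation}\label{MT}
\E\sum_{Q\ni0}X(Q,o)=\E\sum_{Q\ni0}\frac1{\mu(Q)}\sum_{z_f\in Q}X(Q,f).
\end{equation}

\section{Invariant embeddings with short edges}

All rectangles in this section are closed and axis-parallel. The \emph{standard map} between two rectangles is the one of the form $(x,y)\mapsto(ax+b,a'y+b')$ with $a,a'>0$.

\begin{lemma}\label{move}
Let $\eps\le1/10$ and $k\le4$. In the unit square, let $E_1,\dots,E_k$ be rectangles with sides at least $\eps$, at $\ell^\infty$-distance at least $\eps$ from each other and from the boundary. Let $S_1,\dots,S_k$ be rectangles in the unit square with sides at least $\eps$ and disjoint interiors, and let $F_i$ be a rectangle in the interior of $S_i$. Then there is a piecewise linear homeomorphism of the unit square, with Lipschitz constant at most $\eps^{-C}$, that fixes the boundary and restricts to the standard map $E_i\to F_i$ for each $i$.
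\end{lemma}

\begin{proof}
Let $E$ and $F$ be rectangles in the interior of a rectangle $S$. Joining corresponding corners cuts $S\setminus E$ into four trapezoids. Cut each into two triangles, and do the same for $S\setminus F$. Define a \emph{move} to be the map that is the identity outside $S$, standard from $E$ to $F$, and affine on the eight triangles. It is a homeomorphism. If the sides of $E$ and its distance from $\partial S$ are at least $\delta$, the move has Lipschitz constant at most $C\delta^{-2}$.

Divide the unit square into cells of side $\delta\in[\eps/200,\eps/100]$. Each $E_i$ and each $S_i$ contains a $90\times90$ block of cells. Choose cells $e_i\subset E_i$ and $e_i'\subset S_i$ in the interiors of these blocks, so that the rows of the $2k$ chosen cells are pairwise at least $3$ apart, and likewise their columns.

First move each $E_i$ to $e_i$ inside its $\eps/3$-neighborhood. Next, for one $i$ at a time, slide $e_i$ along its row and then along the column of $e_i'$ until it reaches $e_i'$. Each slide is a move inside a strip three cells wide, which avoids the other occupied cells. Finally move $e_i'$ to $F_i$ inside $S_i$. This takes at most $16$ moves.
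\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Put
\[
\eta(m)=\bigl(\log(m+m_0)\bigr)^{-2\beta},\qquad L(m)=\sqrt m/\eta(m).
\]
Choose the constant $m_0$ so large that $\eta\le1/100$, that $L(m)/m$ is decreasing, and that
\begin{equation}\label{slow}
\eta(xm)\le\sqrt{\eta(m)}\qquad\text{whenever }\eta(m)^2\le x\le1 .
\end{equation}
Let $O_j$ be the square containing $0$ with side in $[2^j,2^{j+1})$. By the Borel--Cantelli lemma and the hypothesis on $R_n$, almost surely for all large $j$,
\begin{equation}\label{deep}
\dist(0,\partial O_j)\ge2^jj^{-3/2},\qquad \eta(\mu(3O_j))\le\eta(\mu(O_j))\le Cj^{-2}.
\end{equation}

\emph{Step 1: corridors.} Let $\delta(Q)=\eta(\mu(3Q))\,|Q|$ and $\Delta_k(Q)=\delta(Q^1)+\dots+\delta(Q^{k+1})$. The \emph{core} of $Q$ is
\[
Q^*=\{z\in Q:\ \dist(z,\partial Q^k)\ge\Delta_k(Q)\text{ for all }k\ge0\}.
\]
Call $Q$ \emph{live} if $\mu(Q)\ge2$ and some $z\in Q$ satisfies these inequalities with $2\Delta_k(Q)$ in place of $\Delta_k(Q)$. Since $\Delta_k(Q^1)=\Delta_{k+1}(Q)-\delta(Q^1)$, the following facts are immediate.
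\begin{itemize}
\item The parent of a live square is live, and a live square has finitely many live descendants.
\item The core of a live square $Q$ is a rectangle with sides at least $\delta(Q^1)$.
\item The cores of the live children of $Q$ lie in $Q^*$, at $\ell^\infty$-distance at least $\delta(Q)$ from $\partial Q^*$ and from each other.
\end{itemize}
By \eqref{deep}, for large $j$ and all $k\ge0$ we have
\[
\Delta_k(O_j)\le C2^{j+k}(j+k)^{-2}\le\tfrac12\dist(0,\partial O_{j+k}).
\]
So $O_j$ is live, and $O_j^*$ contains the disc of radius $\frac12\dist(0,\partial O_j)$ around $0$. In particular the cores $O_j^*$ exhaust the plane.

\emph{Step 2: target rectangles.} For live $Q$ let
\[
\theta_Q=\prod_{k\ge1}\bigl(1-6\eta(\mu(Q^k))\bigr).
\]
This is positive by \eqref{deep}, because the ancestors of $Q$ are eventually among the $O_j$. We seek a width $a_Q$ and a height $b_Q$ for each live $Q$ with the following two properties.
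\begin{itemize}
\item[(A)] $a_Qb_Q=\theta_Q\,\mu(Q)$ and $a_Q,b_Q\le L(\mu(Q))$.
\item[(B)] Write $\eps=\eta(\mu(Q))$ and $y_{Q'}=(1-4\eps)\mu(Q')/\mu(Q)+\eps$. Either all live children $Q'$ of $Q$ satisfy
\[
a_{Q'}\le(1-\eps)y_{Q'}a_Q,\qquad b_{Q'}\le(1-\eps)b_Q,
\]
or they all satisfy these inequalities with the letters $a$ and $b$ exchanged.
\end{itemize}

We first show that a choice satisfying (A) at $Q$ can be extended to the children. By symmetry assume that $a=a_Q\ge b=b_Q$. Write $m=\mu(Q)$, $x=\mu(Q')/m$, $y=y_{Q'}$ and $L'=L(xm)$. We claim that
\begin{equation}\label{fit}
\min(ya,L')\,\min(b,L')\ge(1-4\eps)\,x\,ab .
\end{equation}
There are four products to check. The product $ya\cdot b$ is large enough by the definition of $y$. Next, $L'^2\ge xm\ge xab$. Also $L'\ge xL(m)\ge xa$, which handles $L'b$. For $ya\cdot L'$, since $b\le\sqrt m$, it suffices to show that $y\ge\sqrt x\,\eta(xm)$. If $x\le\eps^2$ this holds because $y\ge\eps$. Otherwise
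\[
y\ge2\sqrt{(1-4\eps)x\eps}\ge\sqrt{x\eps}\ge\sqrt x\,\eta(xm)
\]
by \eqref{slow}. This proves \eqref{fit}. Multiplying both factors on its left side by $1-\eps$ gives a rectangle of area at least $(1-6\eps)xab=\theta_{Q'}\mu(Q')$. Shrink this rectangle homothetically to exactly that area. Then (A) holds at $Q'$ and (B) holds at $Q$.

The tree of squares has no top from which to start this recursion, so we pass to a limit. Given $m$, put $a_Q=b_Q=\sqrt{\theta_Q\mu(Q)}$ for all live $Q$ with $\mu(Q^1)>m$, and define the remaining values by the recursion. This marking does not depend on the root. It satisfies (A) everywhere, and (B) at all live $Q$ with $\mu(Q)\le m$. Given $(T,\calD)$, the markings satisfying (A) form a compact metrizable space, in which (B) at any given square is a closed condition. Let $m\to\infty$ along a subsequence for which the joint laws converge, when tested against products of a bounded measurable function of $(T,\calD)$ and a continuous function of the marking. The MTP passes to the limit. We obtain a unimodular marking that satisfies (A) and (B) everywhere.

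Let $\Pi(Q)$ be an $a_Q\times b_Q$ rectangle. Since $\sum_{Q'}y_{Q'}\le1$, we can cut parallel slabs of relative widths $y_{Q'}$ out of $\Pi(Q)$, one for each live child. By (B) we can place $\Pi(Q')$ at the center of its slab, where it lies in the interior. Here and below, choices are made by a fixed rule. This positions all the rectangles in one plane, up to a common translation.

In the notation of (B), the distance from $\Pi(Q')$ to $\partial\Pi(Q)$ is at least
\[
\tfrac12\eps^2\min(a_Q,b_Q)\ge\tfrac12\eps^3\theta_Q\sqrt{\mu(Q)} .
\]
This tends to infinity along $Q=O_j$, so the rectangles $\Pi(O_j)$ exhaust the plane.

\emph{Step 3: the homeomorphism.} For live $Q$, identify $Q^*$ and $\Pi(Q)$ with the unit square by standard maps. Apply Lemma \ref{move} to the cores, slabs and rectangles of the live children, with parameter $\eta(\mu(3Q))$. We get a homeomorphism $g_Q:Q^*\to\Pi(Q)$ that is standard on $\partial Q^*$ and maps the core of each live child $Q'$ onto $\Pi(Q')$ by the standard map.

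Define $\varphi$ to equal $g_Q$ on the part of $Q^*$ outside the interiors of the cores of its live children. These definitions agree on common boundaries. By Steps 1 and 2, $\varphi$ is a homeomorphism of the plane onto itself, and it is piecewise linear on bounded sets.

Put $n=\mu(3Q^1)$, which is at least $2$. The Lipschitz constant of $g_Q$ is at most
\[
\frac{L(\mu(Q))\,\eta(\mu(3Q))^{-C}}{\delta(Q^1)}\le\frac{C\sqrt n\,(\log2n)^C}{|Q|}.
\]
For $z\in Q$ we have $3Q^1\subset B(z,6|Q|)$, so $R_n(z)\le6|Q|$. Hence the local Lipschitz constant of $\varphi$ at any point $z$ is at most
\[
C\sup_{n\ge2}\frac{\sqrt n\,(\log2n)^C}{R_n(z)}.
\]
If $z\in\psi(o)$, then $|z|\le D_o^CR_n(z)$ by Lemma \ref{koebe}(ii), and so $R_n\le 2D_o^CR_n(z)$. By the same lemma, the perimeter of $\psi(o)$ is at most $D_o^C$. Therefore $\Phi=\varphi\circ\psi$ satisfies the asserted bound on the perimeter of the root face.

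\emph{Step 4: invariance.} Up to translation, $\Phi$ depends neither on the root nor on the normalization of $\psi$. So it is a unimodular decoration. Fix $m$, and let $X(Q,f)=\area\Phi(f)$ if $Q$ is live, $\mu(Q)\le m<\mu(Q^1)$ and $\psi(f)\subset Q^*$. Let $X(Q,f)=0$ otherwise. Since $\area\Pi(Q)\le\mu(Q)$, the right side of \eqref{MT} is at most $1$. Letting $m\to\infty$ and using Fatou's lemma, we get $\E\area\Phi(o)\le1$.

Now apply the usual inversion of Palm measures (see \cite{HL}). Bias the law by $\area\Phi(o)$ and put the origin at a uniform point of $\Phi(o)$. For a vector $v$, the MTP applied to integrals over the sets $\Phi(f)\cap(\Phi(f')+v)$ shows that the resulting drawing is invariant in law under translation by $v$. Its faces have intensity $1/\E\area\Phi(o)$, which is positive and finite, and its Palm version is $\Phi$. Applying a uniform element of $O(2)$ finishes the proof.
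\end{proof}

\begin{remark}\label{broken}
The edges can be taken to be broken lines. The \emph{kite} of an edge $e$ is the open quadrilateral spanned by its endpoints and the centers of its two faces. Kites are pairwise disjoint. The arc $\psi(e)$ is regular and analytic up to its endpoints, where the image of the kite contains a sector around it. Since $\varphi$ is piecewise linear, $\Phi(e)$ is piecewise smooth and the image of the kite under $\Phi$ again contains such sectors. So a fine enough broken line inscribed in $\Phi(e)$ stays in that image, apart from its endpoints. Erasing its loops gives a simple broken line that is no longer than $\Phi(e)$.
\end{remark}

\section{An obstruction to a finite second moment}

\begin{proof}[Proof of Theorem \ref{lower}]
Pass to the Palm version of the embedding. Let $\ell(e)$ be the diameter of the drawn edge $e$, and let $w(f)$ be the sum of $\ell$ over the three sides of $f$. Then $\E w(o)^2<\infty$. Let $\nu(f)>0$ be the minimum of $1$ and the area of the drawn face $f$, and write $\nu(Q)=\sum_{z_f\in Q}\nu(f)$.

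Let $F$ be a finite set of faces, and let $\partial F$ be the set of edges that belong to exactly one of them. Every line that meets the union of these drawn faces meets an edge of $\partial F$. So both coordinate projections of the union have measure at most $\sum_{e\in\partial F}\ell(e)$, and
\begin{equation}\label{iso}
\Bigl(\sum_{f\in F}\nu(f)\Bigr)^{1/2}\le\sum_{e\in\partial F}\ell(e).
\end{equation}

Let $\mu(Q')\ge2$. Take a $(2/|Q'|)$-Lipschitz function $\chi:\C\to[0,1]$ that equals $1$ on $Q'$ and vanishes outside $2Q'$. Apply \eqref{iso} to $F=\{f:\chi(z_f)>u\}$ and integrate over $u\in(0,1)$. An edge between $f$ and $f'$ contributes $\ell(e)|\chi(z_f)-\chi(z_{f'})|$. By Lemma \ref{koebe}(i) we get
\begin{equation}\label{coarea}
\sqrt{\nu(Q')}\le\frac C{|Q'|}\sum_{z_f\in2Q'}w(f)s_f .
\end{equation}

Fix $Q$ with $2\le\mu(Q)<n$. For $z\in Q$, let $M(z)$ be the supremum of the densities $\nu(Q')/|Q'|^2$ over squares $Q'$ with $z\in Q'\subset Q$ and $\mu(Q')\ge2$. Put
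\[
g=\sum_{z_f\in2Q}\frac{w(f)}{s_f}\,\one_{B(z_f,s_f/2)} .
\]
The discs in this sum are disjoint. For the faces in \eqref{coarea} we have $s_f\le3|Q'|$, so their discs lie in $5Q'$. Thus \eqref{coarea} shows that $\sqrt M$ is at most $C$ times the Hardy--Littlewood maximal function of $g$. By the $L^2$ maximal inequality,
\begin{equation}\label{HL}
\int_QM\le C\int g^2\le C\sum_{z_f\in2Q}w(f)^2 .
\end{equation}

Let $Q_f$ be the smallest square containing $z_f$ and at least one other center. For $\lambda>n/|Q|^2$, consider the maximal squares $Q'\subset Q$ with $\mu(Q')\ge2$ and density above $\lambda$. They are proper subsquares of $Q$, so their density is at most $4\lambda$. They cover every $z_f\in Q$ with $\nu(f)/|Q_f|^2>\lambda$. Hence
\[
\area\{M>\lambda\}\ge\frac1{4\lambda}\sum_{z_f\in Q}\nu(f)\,\one\{\nu(f)/|Q_f|^2>\lambda\}.
\]
Integrating over $\lambda$ and using \eqref{HL}, we obtain
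\begin{equation}\label{LlogL}
\sum_{z_f\in Q}\nu(f)\log^+\frac{\nu(f)\,|Q|^2}{n\,|Q_f|^2}\le C\sum_{z_f\in2Q}w(f)^2 .
\end{equation}
This also holds if $\mu(Q)\le1$, when the left side vanishes.

For $n\ge3$, the maximal squares with $\mu(4Q)<n$ tile the plane. If $Q$ is one of them and $z\in2Q$, then $|Q|\le R_n(z)\le C|Q|$. So each point lies in $2Q$ for a bounded number of them. Divide \eqref{LlogL} by $\mu(Q)$, for the square of this tiling that contains $0$, and take expectations. On the left use \eqref{MT}. On the right use the transport in which every face $f$ with $z_f\in2Q$ spreads mass $w(f)^2$ evenly over the faces with center in $Q$. The result is
\[
\E\Bigl[\nu(o)\log^+\Bigl(\frac{c\,\nu(o)}{|Q_o|^2}\cdot\frac{R_n^2}n\Bigr)\Bigr]\le C\,\E w(o)^2 .
\]
The variables $\nu(o)$ and $|Q_o|$ are positive and finite and do not depend on $n$. So $R_n^2/n$ is tight.
\end{proof}

\section{Conformal growth of the UIPT}

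Throughout this section $T$ is the loopless UIPT. It suffices to prove Theorem \ref{growth} for large $n$.

\subsection{Peeling}

We recall the peeling process from \cite{An} and \cite[Sections 2.1 and 3.1]{CL}. Start from $H_0=o$. At time $t$, choose a boundary edge of $H_t$, using only the past and independent randomness. Reveal the face on its other side, and fill in the finite region that this may enclose, to get $H_{t+1}$. Each $H_t$ is a closed disc. Let $P_t$ be its perimeter and $V_t$ its number of faces. Given the past, the unexplored part is a UIPT of the $P_t$-gon.

If $P_t=p$, the revealed face has a new vertex with probability $\frac23h(p+1)/h(p)$. For $1\le k\le p-2$ and for each of the two sides, it encloses $k$ boundary edges on that side with probability $q_kh(p-k)/h(p)$. The enclosed $(k+1)$-gon then contains an independent Boltzmann triangulation. Here $h(p)\asymp\sqrt p$ and $q_k\asymp k^{-5/2}$. The random walk that steps by $+1$ with probability $2/3$ and by $-k$ with probability $2q_k$ has mean zero. By \cite[Theorem 1]{CL}, $t^{-2/3}P_t$ converges in law to a positive random variable.

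A Boltzmann triangulation of the $q$-gon has $m$ inner vertices, and so $2m+q-2$ faces, with probability
\[
\frac{(2/27)^m}{Z(q)}\cdot\frac{2^{m+1}(2q-3)!\,(2q+3m-4)!}{(q-2)!^2\,m!\,(2q+2m-2)!},\qquad Z(q)=\frac{(2q-4)!}{(q-2)!\,q!}\Bigl(\frac94\Bigr)^{q-1}.
\]
By Stirling's formula this is $\asymp q^3m^{-5/2}$, uniformly in $m\ge q^2$. So the number of faces has mean at most $Cq^2$, and for $K\ge1$ it exceeds $Kq^2$ with probability at least $cK^{-3/2}$. In particular, the conditional mean of $V_{t+1}-V_t$ given the past is at most $C\sqrt{P_t}$.

Let $\vartheta(p)$ be the first time that the perimeter equals $p$. The perimeter increases only by steps of $1$, so it skips no value on the way up.

\begin{lemma}\label{chain}
For every peeling algorithm and all large $p$ the following hold.
\begin{itemize}
\item[(i)] For each $\eps>0$ there is $\delta>0$ with this property for all large $p$. Started from perimeter $p$, with probability at least $1-\eps$, during the first $\delta p^{3/2}$ steps the perimeter stays within $\eps p$ of $p$ and at most $\eps p^2$ faces are added.
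\item[(ii)] Started from any perimeter at most $p$, we have $\E\#\{t:P_t\le p\}\le Cp^{3/2}$, and the expected number of faces added up to time $\vartheta(p)$ is at most $Cp^2$.
\item[(iii)] There is a constant $C_1$ with this property for all $K>C_1$. Started from any perimeter at most $p/2$, with probability at least $cK^{-3/2}$, some step completed before $\vartheta(p)$ adds at least $Kp^2$ faces, and the earlier steps add at most $C_1p^2$ faces in total.
\item[(iv)] The probability that a vertex of $o$ or of one of the first $m\ge1$ revealed faces has degree above $k$ is at most $Cme^{-ck}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Up to and including its exit from $[(1-\eps)p,(1+\eps)p]$, the perimeter has bounded density with respect to the mean zero walk. By truncation and Kolmogorov's inequality, that walk exits within $m$ steps with probability at most $C_\eps mp^{-3/2}$. The expected number of faces added before the exit is at most $Cm\sqrt p$. Take $m=\delta p^{3/2}$ and use Markov's inequality.

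(ii) The process $1/h(P_t)$ is a supermartingale. So there is an integer $N$ such that from perimeter $Np$ the process never returns to $[2,p]$ with probability at least $1/2$. By the convergence of $t^{-2/3}P_t$, the process started from $H_0$ reaches $Np$ within $Cp^{3/2}$ steps with probability at least $1/2$. It passes through all intermediate values, so the same holds from any perimeter at most $p$. The Markov property gives the first claim. The second follows because $\vartheta(p)\le\#\{t:P_t\le p\}$.

(iii) Let $\zeta$ be the first time at which the perimeter is $p$ or more than $C_1p^2$ faces have been added. If $C_1$ is large, then by (ii) $\zeta=\vartheta(p)$ with probability at least $3/4$. Applying (i) at time $\vartheta(\lfloor3p/4\rfloor)$, we get $\E\#\{t<\zeta:P_t\ge p/2\}\ge cp^{3/2}$. At each of these times, with conditional probability at least $cp^{-3/2}K^{-3/2}$, the next step encloses between $p/8$ and $p/4$ edges and adds at least $Kp^2$ faces. Such a step triggers $\zeta$, so these events are disjoint for different $t$ and their probabilities add up.

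(iv) We follow the argument of \cite[Section 4]{AS}. Each of these vertices belongs to $o$ or appears as a new vertex at one of the first $m$ steps. At that moment it has two explored edges. Let $v$ be such a vertex. Repeatedly reveal the face at an edge incident to $v$, in the unexplored polygon that has $v$ on its boundary. This polygon is always Boltzmann or infinite, and each step adds at most one edge at $v$. If it has $q\ge3$ sides, then the revealed face contains both sides at $v$ with probability $Z(q-1)/Z(q)$ or $h(q-1)/(9h(q))$, respectively. Both are bounded below, and in this case the degree of $v$ is final. If $q=2$, then either the polygon is trivial or one step leads to $q=3$. So the degree of $v$ has an exponential tail, uniformly.
\end{proof}

Let $\out_t=\max\{|z|:z\in\psi(H_t)\}$. The next lemma finds many new faces at bounded conformal distance from the explored region. It rests on the quarter-turn symmetry familiar from crossing estimates in percolation.

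\begin{lemma}\label{seed}
There are constants $p_0,c_0,C_0>0$ such that the following holds at any stopping time $t$. If $P_t\ge p_0$, then with conditional probability at least $c_0$ given the past, $B(C_0\out_t)$ contains at least $P_t^2/32$ centers outside $\psi(H_t)$.
\end{lemma}

\begin{proof}
Let $p=P_t$, and fix an arc $J$ of $\lfloor p/2\rfloor$ edges in $\partial H_t$. Continue with an auxiliary peeling that always chooses the edge separated from the left end of $J$ by $\lfloor p/20\rfloor$ boundary edges. Stop when the perimeter first differs from $p$ by more than $p/50$. Before the final step, no edge of $J$ is enclosed. By Lemma \ref{chain}(i), the expected number of steps is at least $cp^{3/2}$. Each step has probability at least $cp^{-3/2}$ of enclosing $k$ edges on the right, with $p/4\le k\le p/3$ and $4\mid k+1$, and such a step is the final one. So with probability at least $c$ the final step is of this kind.

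On this event we have found a Boltzmann $q$-gon $G$, with $q=k+1$, at least $3q/4$ consecutive sides of which lie in $J$. Divide $\partial G$ into four consecutive arcs $\alpha_1,\dots,\alpha_4$ of equal length, with $\alpha_1,\alpha_2,\alpha_3\subset J$. Map $G$ conformally onto a rectangle so that these arcs become its left, bottom, right and top sides.

Call $G$ \emph{good} if the height of the rectangle is at least its width, and the closed lower half contains at least half of the face centers of $G$. For any triangulation of the $q$-gon, at least one of the four cyclic relabelings of the arcs makes it good. The Boltzmann law is invariant under these relabelings. So with probability at least $c$, the polygon is good and has at least $q^2$ faces.

In that case the horizontal crossings of the open upper half of the rectangle form a curve family of modulus at least $1/2$. Their images in $\C$ have both endpoints in $\bar B(\out_t)$. The curves that join this disc to the complement of $B(C_0\out_t)$ have modulus $2\pi/\log C_0$, which is less than $1/2$ for $C_0=e^{13}$. So the image of some crossing stays in $B(C_0\out_t)$. Together with a part of $\psi(J)$, it forms a Jordan curve in that disc, which encloses the image of the lower half of the rectangle. This image contains at least $q^2/2\ge p^2/32$ centers.
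\end{proof}

\subsection{Peeling along Brownian motion}

Let $W$ be a planar Brownian motion started at $0$ and independent of $T$. Up to a time change, $\psi^{-1}(W)$ is Brownian motion on the surface, and it does not hit vertices. At time $t$, run it until it hits $\partial H_t$, and peel the edge that it hits. The law of the motion inside $H_t$ depends only on $H_t$, so this is a peeling algorithm. We use it from now on.

Let $\rho_t$ be the maximum of $|W|$ up to this hitting time. Then $\rho_t\ge c$. Every disc surrounded by the path up to this time lies in $\psi(H_t)$. The set $H_{t+1}$ is obtained by filling in a union of faces, namely $o$ and the faces revealed so far, and the image of each of these faces meets $\bar B(\rho_t)$. If their vertices have degrees at most $\log^2n$, then Lemma \ref{koebe}(ii) gives
\begin{equation}\label{over}
\out_{t+1}\le(\log n)^C\rho_t .
\end{equation}

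We need two standard facts about $W$, stopped when it first reaches modulus $\rho$. For $x,A\ge2$:
\begin{itemize}
\item[(W1)] it surrounds $\bar B(\rho/x)$, except with probability at most $Cx^{-c}$;
\item[(W2)] it surrounds some disc of radius $\rho/A$, except with probability at most $Ce^{-cA}$.
\end{itemize}
To see this, use the strong Markov property when $|W|$ first reaches $2^i\rho/x$, or $10i\rho/A$, respectively. Each time, a suitable loop is closed with probability at least $c$ before the next of these radii is reached.

\begin{proof}[Proof of Theorem \ref{growth}(a)]
Let $r_t$ be the conformal radius at $0$ of the interior of $\psi(H_t)$. By our normalization of $\psi$, it is determined by $H_t$. The largest disc around $0$ in $\psi(H_t)$ has radius between $r_t/4$ and $r_t$. In particular $c\le r_t\le4R_{V_t+1}\le C^{V_t}$.

Let $\mathcal G$ be the event that the vertices of $o$ and of the first $n+1$ revealed faces have degrees at most $\log^2n$, and that the event in (W1) holds with $x=n^{C_2}$ for all $\rho=2^j$ with $|j|\le n^2$. If the constant $C_2$ is large, then $\P(\mathcal G^c)\le Cn^{-2}$. Put $\Lambda=n^{C_2+1}$.

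Suppose that $\mathcal G$ holds and $V_t\le n$, so that also $t\le n$. Then $\rho_t<4n^{C_2}r_t$, since otherwise $\psi(H_t)$ would contain $B(2r_t)$. By \eqref{over},
\begin{equation}\label{round}
\out_{t+1}\le\Lambda r_t\qquad\text{on }\mathcal G,\text{ whenever }V_t\le n .
\end{equation}

For $i\ge1$ define the stopping times $\tau_i=\min\{t:r_t\ge\Lambda^{2i}\}$. Let $I$ be the number of $i$ with $V_{\tau_i}\le n$. Always $I\le Cn$. On $\mathcal G\cap\{V_{\tau_i}\le n\}$, \eqref{round} gives $\out_{\tau_i}<\Lambda^{2i+1}$. Hence $\tau_{i+1}>\tau_i$ and
\[
\psi(H_{\tau_{i+1}})\supset B(\Lambda^{2i+2}/4)\supset B(C_0\out_{\tau_i}).
\]

Condition on the past at time $\tau_i$. Assume that $V_{\tau_i}\le n$, and write $p=P_{\tau_i}\le n+2$. If $p$ is larger than a constant, then with probability at least $c_0/2$ both the event of Lemma \ref{seed} and the event of Lemma \ref{chain}(i), with $\eps=\min(c_0/2,1/64)$, occur. If $\mathcal G$ also holds, at least $p^2/32$ faces are added between $\tau_i$ and $\tau_{i+1}$. This takes more than $\lfloor\delta p^{3/2}\rfloor$ steps, so
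\[
\sum_{\tau_i\le t<\tau_{i+1}}P_t^{-3/2}\,\one\{P_t\le4n\}\ge c .
\]
If $p$ is bounded by a constant, the same inequality holds on $\mathcal G$, simply because $\tau_{i+1}>\tau_i$. Summing over $i$ and using Lemma \ref{chain}(ii) on dyadic ranges of the perimeter, we get
\[
\E I\le C\,\E\sum_tP_t^{-3/2}\,\one\{P_t\le4n\}+Cn\,\P(\mathcal G^c)\le C\log n .
\]

Finally, let $t$ be the last time with $V_t\le n$. Then $r_t<\Lambda^{2I+2}$. On $\mathcal G$ we thus have $R_n\le\out_{t+1}\le\Lambda^{2I+3}$, while $R_n\le C^n$ always. Hence $\E\log^+R_n\le C\log^2n$.
\end{proof}

\subsection{Second moments}

We take $\calD$ independent of $(T,W)$. Let $Q(\rho)$ be the square containing $0$ with side in $[100\rho,200\rho)$. Given $(T,W)$, it contains $\bar B(\rho)$ with probability at least $0.96$.

Consider the squares $Q\ni0$ with $2\le\mu(Q)\le m$. They have side at least $c$, and they do not contain $\bar B(R_{m+1})$. Given $T$, the square of side $s$ around $0$ fails to contain this disc with probability at most $CR_{m+1}/s$. So by part (a), the expected number of such squares is at most $C\log^2m$. Summing over dyadic ranges of $\mu(Q)$ gives
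\begin{equation}\label{count}
\E\sum_{Q\ni0,\ \mu(Q)\ge n}\sqrt{n/\mu(Q)}\le C\log^2n .
\end{equation}

\begin{proof}[Proof of Theorem \ref{growth}(b)]
We prove more generally that
\begin{equation}\label{ratio}
\E\bigl[(R_m/R_n)^2\bigr]\le C\,\frac mn\log^2n\qquad\text{for }2\le m\le n .
\end{equation}
Part (b) is the case $m=2$.

No point lies in $m$ of the discs $B(z_f,R_m(z_f)/2)$. Otherwise the center of the largest of them would have $m$ centers at distance less than $R_m(z_f)$. If $\mu(Q)\ge m$ and $z_f\in Q$, then $R_m(z_f)\le\sqrt2|Q|$. Comparing areas, we get $\sum_{z_f\in Q}R_m(z_f)^2\le Cm|Q|^2$.

Apply \eqref{MT} to $X(Q,f)=R_m(z_f)^2|Q|^{-2}\one\{\mu(Q)\ge n\}$. By \eqref{count}, the right side is at most $C(m/n)\log^2n$. The term $Q=Q(R_n)$ shows that the left side is at least $c\,\E[(R_m/R_n)^2]$.
\end{proof}

\subsection{Unevenness on many scales}

Let $A=(\log n)^{1/20}$. Call a radius $\rho\ge R_2$ \emph{uneven} if $\bar B(\rho)$ contains an open disc of radius $\rho/(4A)$ with at most $A^{-3}\mu(\bar B(\rho))$ centers in it.

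\begin{lemma}\label{uneven}
Outside an event of probability at most $Ce^{-cA}$, the following holds. If $R_n\le\sqrt n\,e^A$, then there are at least $A^{14}$ uneven radii in $[R_2,R_n]$, any two of which differ by a factor at least $2$.
\end{lemma}

\begin{proof}
Let $x=\lceil e^A\rceil$ and $p_i=x^{10i}$. Let $I$ be the largest integer with $p_{I+1}^2\le n$, so that $I\asymp A^{19}$. Put $m_i=2xp_i^2$ and $K=(C_1+1)A^3$. Call $i\in\{2,\dots,I\}$ \emph{successful} if the event of Lemma \ref{chain}(iii), with $p=p_i$, occurs for the process started at time $\vartheta(p_{i-1})$. These events are independent, and each has probability at least $cA^{-9/2}$.

Each of the following statements fails with probability at most $Ce^{-cA}$.
\begin{enumerate}
\item At least $A^{14}$ indices are successful. This follows from Chernoff's bound.
\item $V_{\vartheta(p_i)}\le xp_i^2$ for $1\le i\le I$. This follows from Lemma \ref{chain}(ii).
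\item $R_{p_{i+1}^2}\ge x^3R_{m_i}$ for $1\le i\le I$. This follows from \eqref{ratio}.
\item The vertices of $o$ and of the first $n+1$ revealed faces have degrees at most $\log^2n$. This follows from Lemma \ref{chain}(iv).
\item For every $\rho=2^j\in[1,n]$, the path $W$ stopped at modulus $\rho$ surrounds $\bar B(2\rho/x)$, and surrounds some disc of radius $\rho/A$. This follows from (W1) and (W2).
\end{enumerate}
Assume that all of them hold and that $R_n\le\sqrt n\,e^A$. Let $i$ be successful, with its large step going from time $t$ to time $t+1$. By (2),
\[
V_t\le(C_1+1)p_i^2,\qquad Kp_i^2\le V_{t+1}\le xp_i^2 .
\]
In particular $V_{t+1}\ge A^3V_t$.

We first locate $\rho_t$. By \eqref{over}, $R_{p_i^2}\le\out_{t+1}\le x\rho_t$. If $\rho_t$ exceeded $xR_{m_i}$, a number in $[2,n]$, then by (5) $\psi(H_t)$ would contain $\bar B(R_{m_i})$. This is impossible because $V_t<m_i$. Thus
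\[
R_{p_i^2}/x\le\rho_t\le xR_{m_i}.
\]
By (3), the radii $2\rho_t$ belonging to different successful indices differ by factors at least $2$, and they all lie in $[R_2,R_n]$. Also $1\le\rho_t\le n$.

It remains to show that $\rho=2\rho_t$ is uneven. Suppose that the image of $o$ or of a face revealed up to time $t+1$ is not contained in $B(\rho)$. Then by (4) and Lemma \ref{koebe}(iii), $B(\rho)$ contains a disc with no centers and with radius $c\rho/\log\log n\ge\rho/(4A)$, and we are done. Otherwise $\psi(H_{t+1})\subset B(\rho)$, so $\mu(\bar B(\rho))\ge A^3V_t$. By (5), $\psi(H_t)$ contains a disc of radius $\rho_t/(2A)=\rho/(4A)$. This disc lies in $B(\rho)$ and has at most $V_t$ centers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}(c)]
Let $M=2^k\in[2000A,4000A)$. Call $Q$ \emph{unbalanced} if $\mu(Q)\ge2$ and one of its $M^2$ descendants $Q'$ of side $|Q|/M$ has $\mu(Q')\le\mu(Q)/(2M^2)$. If $\rho$ is uneven and $Q(\rho)\supset\bar B(\rho)$, then $Q(\rho)$ is unbalanced. Indeed, the sparse disc contains one of these descendants, and $A^{-3}\le1/(2M^2)$.

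Let $u(Q,f)$ be the number of unbalanced squares $Q'$ such that $z_f\in Q'\subset Q$ and $|Q|/|Q'|\in\{1,M,M^2,\dots\}$. We claim that for every $Q$,
\begin{equation}\label{hell}
\sum_{z_f\in Q}\min(s_f,2M|Q|)\,\exp\Bigl(\frac{u(Q,f)}{25M^2}\Bigr)\le2M|Q|\sqrt{\mu(Q)} .
\end{equation}
This is clear if $\mu(Q)\le1$, and we use induction up the tree. Let $\mu(Q)\ge2$, and let $x_1,\dots,x_{M^2}$ be the fractions of $\mu(Q)$ in the descendants $Q'$ of side $|Q|/M$. For $z_f\in Q$ we have $s_f\le2M|Q'|$, so the minimum equals $s_f$ for both $Q$ and $Q'$. Summing \eqref{hell} over these descendants gives the right side of \eqref{hell} for $Q$, multiplied by
\[
\sum_i\frac{\sqrt{x_i}}M=1-\frac12\sum_i\Bigl(\frac1M-\sqrt{x_i}\Bigr)^2 .
\]
This factor is always at most $1$. If $Q$ is unbalanced, it is at most $\exp(-1/(25M^2))$, because $\frac12(1-2^{-1/2})^2>\frac1{25}$. This proves \eqref{hell}.

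Now put
\[
X(Q,f)=\frac{\sqrt n\,s_f}{|Q|}\exp\Bigl(\frac{u(Q,f)}{25M^2}\Bigr)\one\{\mu(Q)\ge n\}.
\]
By \eqref{MT}, \eqref{hell} and \eqref{count},
\begin{equation}\label{EX}
\E\sum_{Q\ni0}X(Q,o)\le CM\log^2n .
\end{equation}

Suppose that $R_n\le\sqrt n\,e^A$ and that the uneven radii of Lemma \ref{uneven} exist. With probability at least $1/2$ over $\calD$, we have $Q(\rho)\supset\bar B(\rho)$ for $\rho=R_n$ and for at least half of these radii. Then $Q(R_n)$ contains at least $A^{14}/2$ unbalanced squares that contain $0$. Sort them by their level modulo $k$. By the pigeonhole principle, one of $Q(R_n)$ and its next $k-1$ ancestors, call it $Q$, has $u(Q,o)\ge A^{14}/(2k)$. This square has $\mu(Q)\ge n$ and $|Q|\le100M\sqrt n\,e^A$. So for large $n$,
\[
X(Q,o)\ge cM^{-1}\exp(A^{11}-A).
\]
By \eqref{EX} and Markov's inequality, this has probability at most $Ce^{-A}$. Together with Lemma \ref{uneven}, this proves (c).
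\end{proof}

\section{Proofs of the main theorems}

We use the relation between the two UIPTs from \cite[Section 7]{AS}. In the loopless UIPT, erase the inside of every maximal $2$-cycle together with one of its two edges, chosen by a fair coin. What remains has positive density, and seen from a typical face it is the simple UIPT. Conversely, the loopless UIPT is recovered by replacing the edges of the simple one by independent Boltzmann triangulations of the $2$-gon, possibly trivial, and re-rooting at a typical face. The inserted triangulations have finite expected size.

\begin{proof}[Proof of Theorem \ref{main}]
Start with the loopless UIPT. By Theorem \ref{growth}(a), $\P(\log R_{2^k}>k^4)\le Ck^{-2}$. So the hypothesis of Theorem \ref{upper} holds with $\beta=5$. In the resulting embedding, the perimeter of a typical face is at most $D_o^C\sup_{k\ge1}X_k$, where $X_k=2^{k/2}k^C/R_{2^k}$.

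By Theorem \ref{growth}(b), $\E X_k^2\le Ck^{C}$. By Theorem \ref{growth}(c), $\P(X_k>1)\le C\exp(-ck^{1/20})$. Use the first bound for $k\le(\log t)^{21}$ and the second for larger $k$. This gives
\[
\P\bigl(\sup_kX_k>t\bigr)\le t^{-2}(\log t)^C .
\]
Also $\P(D_o>\log^2t)\le Ct^{-2}$ by Lemma \ref{chain}(iv). A typical edge is a uniformly chosen side of a typical face, so the first assertion follows, with broken lines by Remark \ref{broken}.

Erasing as above gives an invariant embedding of the simple UIPT. Its typical edge is a typical edge of the loopless UIPT conditioned on an event of positive probability, so it obeys a bound of the same form.

For the second assertion, suppose that either UIPT has an invariant embedding with $\E[\diam(e)^2]<\infty$. In the loopless case, delete the vertices that are separated from infinity by two other vertices, and keep one uniformly chosen edge from each remaining parallel class. So in both cases we have such an embedding of the simple UIPT, and it respects the faces.

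Replace each edge $e$ by an independent Boltzmann triangulation of the $2$-gon, drawn in a thin lens along $e$ of diameter at most $\diam(e)+1$. This gives an invariant embedding of the loopless UIPT that respects the faces. The second moment remains finite, because the inserted triangulations are independent of the drawing and have finite expected size. By Theorem \ref{lower}, $R_n/\sqrt n$ is tight. This contradicts Theorem \ref{growth}(c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{tiling}]
Take the embedding of the simple UIPT from Theorem \ref{main}. As in the proof of \cite[Theorem 4.5]{BT}, join an inner point of each face to the midpoints of its sides by disjoint broken lines, and give each of the three pieces to the vertex that it contains. This yields an invariant tiling that represents the UIPT.

The tile of $v$ lies in the union of the faces at $v$. If its diameter exceeds $t$, then one of these faces has a side longer than $t/6$. Each edge can play this role for at most four vertices. The tail bound now follows from the MTP.

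Conversely, given an invariant tiling, choose a point in each tile and join the points of adjacent tiles inside the union of the two tiles, without crossings, as in \cite[Section 5]{BT}. The edge between $\tau$ and $\tau'$ has diameter at most $\diam\tau+\diam\tau'$. So Theorem \ref{main} and the MTP give $\E[\deg(\tau)\diam(\tau)^2]=\infty$. The degree has an exponential tail, so H\"older's inequality gives $\E[\diam(\tau)^p]=\infty$ for all $p>2$.
\end{proof}

\section{Further directions and open problems}

Our two bounds differ by a power of the logarithm.

\begin{quest}
Does the UIPT have an invariant embedding with $\P(\diam(e)>t)\le Ct^{-2}$? Can a typical tile have $\E[\diam(\tau)^2]<\infty$, once the factor $\deg(\tau)$ is dropped?
\end{quest}

The embedding of Theorem \ref{upper} has finite intensity, but the faces that fall in a corridor may be crowded together. The tiles therefore have very unequal areas. Our upper bound concerns a typical tile and not the tile that covers the origin. The two notions agree when all tiles have the same area.

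\begin{quest}
Is the critical moment still $2$ if every tile is required to have area $1$?
\end{quest}

Theorem \ref{upper} gives no useful bound when $R_n$ is of order $\sqrt n$, although the triangular lattice has an invariant embedding with bounded edges.

\begin{quest}
Does the converse of Theorem \ref{lower} hold for triangulations of bounded degree, if tightness is strengthened to the requirement that $R_n/\sqrt n$ converges almost surely to a positive finite limit?
\end{quest}

\begin{thebibliography}{HWWM}

\bibitem[AL]{AL} D. Aldous and R. Lyons, Processes on unimodular random networks, \emph{Electron. J. Probab.} 12 (2007).

\bibitem[An]{An} O. Angel, Growth and percolation on the uniform infinite planar triangulation, \emph{Geom. Funct. Anal.} 13 (2003).

\bibitem[AHNR]{AHNR} O. Angel, T. Hutchcroft, A. Nachmias and G. Ray, Hyperbolic and parabolic unimodular random maps, \emph{Geom. Funct. Anal.} 28 (2018).

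\bibitem[AS]{AS} O. Angel and O. Schramm, Uniform infinite planar triangulations, \emph{Comm. Math. Phys.} 241 (2003).

\bibitem[BC]{BC} I. Benjamini and N. Curien, Simple random walk on the uniform infinite planar quadrangulation: subdiffusivity via pioneer points, \emph{Geom. Funct. Anal.} 23 (2013).

\bibitem[BT]{BT} I. Benjamini and \'A. Tim\'ar, Invariant embeddings of unimodular random planar graphs, arXiv:1910.01614.

\bibitem[BOS]{BOS} M. de Berg, K. Onak and A. Sidiropoulos, Fat polygonal partitions with applications to visualization and embeddings, \emph{J. Comput. Geom.} 4 (2013).

\bibitem[Cu]{Cu} N. Curien, A glimpse of the conformal structure of random planar maps, \emph{Comm. Math. Phys.} 333 (2015).

\bibitem[CL]{CL} N. Curien and J.-F. Le Gall, Scaling limits for the peeling process on random maps, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53 (2017).

\bibitem[GR]{GR} J. T. Gill and S. Rohde, On the Riemann surface type of random planar maps, \emph{Rev. Mat. Iberoam.} 29 (2013).

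\bibitem[GM]{GM} E. Gwynne and J. Miller, Random walk on random planar maps: spectral dimension, resistance and displacement, \emph{Ann. Probab.} 49 (2021).

\bibitem[GMS]{GMS} E. Gwynne, J. Miller and S. Sheffield, An invariance principle for ergodic scale-free random environments, \emph{Acta Math.} 228 (2022).

\bibitem[HL]{HL} M. Heveling and G. Last, Characterization of Palm measures via bijective point-shifts, \emph{Ann. Probab.} 33 (2005).

\bibitem[HY]{HY} N. Holden and P. Yu, The circle packing and Riemann uniformization embedding of the tree-weighted planar maps converges to Liouville quantum gravity, arXiv:2610.10505.

\bibitem[HWWM]{HWWM} W. Huang, R. Wang, Y. Wu and D. Meng, Le Gall's metric conjecture for circle packings of uniform simple triangulations, arXiv:2612.01876.

\bibitem[Kh]{Kh} A. Khezeli, Counter examples to invariant circle packing, arXiv:1912.12862.

\bibitem[KR]{KR} P. Koskela and S. Rohde, Hausdorff dimension and mean porosity, \emph{Math. Ann.} 309 (1997).

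\bibitem[M\"u]{Mu} S. M\"uller, Higher integrability of determinants and weak convergence in $L^1$, \emph{J. Reine Angew. Math.} 412 (1990).

\bibitem[OA]{OA} OpenAI, Canonical conformal limits of subcritical FK planar maps, preprint (2026), github.com/openai/math.

\bibitem[St]{St} E. M. Stein, Note on the class $L\log L$, \emph{Studia Math.} 32 (1969).

\bibitem[TT]{TT} \'A. Tim\'ar and L. M. T\'oth, A full characterization of invariant embeddability of unimodular planar graphs, arXiv:2101.12709.

\end{thebibliography}

\end{document}
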